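\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCap}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Brunn--Minkowski for Riesz capacity]{Brunn--Minkowski inequality for Riesz capacity above the Newtonian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riesz $p$-capacity is shown to be superadditive under Minkowski addition of arbitrary compact sets in $\R^n$ when $n-2<p<n-1$. This proves a conjecture of Clark and Laugesen and completes the Brunn--Minkowski inequality on the range $n-2\le p<n$. Sets of positive capacity give equality only if they are convex and homothetic. The capacitary potential of a convex set is shown to have convex superlevel sets. The proof applies a mountain pass argument to a harmonic extension of the potential.
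\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:intro}

Volume and Newtonian capacity both satisfy a Brunn--Minkowski inequality. The Riesz capacities in $\R^n$ interpolate between them: the kernel $|x-y|^{-p}$ gives Newtonian capacity at $p=n-2$ and gives volume in the limit $p\uparrow n$. The exponents in between correspond to the fractional Laplacians $(-\Delta)^{(n-p)/2}$ of order less than $2$.

Clark and Laugesen proved Brunn--Minkowski for Riesz capacity on the line \cite{CLline}, and then in every dimension for $n-1<p<n$ \cite{CLhigher}. The exponents $p=n-2$ and $p=n-1$ are covered by a theorem of Akman \cite{A26}. The interval $n-2<p<n-1$ remained as a conjecture \cite[Conjecture 3]{CLhigher}. For convex bodies the question goes back to Novaga and Ruffini \cite[Conjecture 3.3]{NR15}.

We prove the conjecture, in all dimensions and for all compact sets. Below, $\RCap_p$ is Riesz capacity, normalized to scale like length, and $K+L=\{x+y:x\in K,\ y\in L\}$.

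\begin{theorem}[Capacitary Brunn--Minkowski]\label{thm:BM}
Let $n\ge2$ and $n-2<p<n-1$. All nonempty compact sets $K,L\subset\R^n$ satisfy
\begin{equation}\label{eq:BM}
 \RCap_p(K+L)\ge\RCap_p(K)+\RCap_p(L).
\end{equation}
\end{theorem}

Together with \cite{A26,CLhigher}, the theorem gives \eqref{eq:BM} for every $p\in[n-2,n)$. It follows from a stronger, pointwise statement about the capacitary potential $u_K$, which equals $1$ on $K$, vanishes at infinity and solves $(-\Delta)^{(n-p)/2}u_K=0$ outside $K$.

\begin{theorem}[Superadditivity of level sets]\label{thm:level}
Let $n\ge2$ and $n-2<p<n-1$. If $K,L\subset\R^n$ are compact sets of positive $p$-capacity, then
\begin{equation}\label{eq:level}
 u_{K+L}(x+y)\ge\min\{u_K(x),u_L(y)\},\qquad x,y\in\R^n.
\end{equation}
\end{theorem}

\begin{corollary}[Convexity of level sets]\label{cor:convex}
Let $n\ge2$ and $n-2<p<n-1$. If $K\subset\R^n$ is a compact convex set of positive $p$-capacity, then every superlevel set of $u_K$ is convex.
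\end{corollary}

The corollary concerns the powers of the Laplacian strictly between $1/2$ and $1$. The power $1/2$ is due to Novaga and Ruffini \cite[Theorem 1.1(i)]{NR15}, and the smaller powers follow from the comparison in \cite[Section 4]{CLhigher}.

The three results above are proved in Section~\ref{sec:proof}. The next one is proved in Section~\ref{sec:equality}.

\begin{theorem}[Equality conditions]\label{thm:equality}
Let $n\ge2$ and $n-2<p<n-1$, and let $K,L\subset\R^n$ be nonempty compact sets whose $p$-capacities are not both zero. Equality holds in \eqref{eq:BM} if and only if one of the sets is a single point, or else $K$ is convex and $L=aK+b$ for some $a>0$ and $b\in\R^n$.
\end{theorem}

\subsection*{Definitions}

The energy of a measure $\mu$ is $\iint|x-y|^{-p}\,d\mu(x)\,d\mu(y)$. Let $V_p(K)$ be the least energy of a probability measure on the compact set $K$, and put
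\[
 \RCap_p(K)=V_p(K)^{-1/p}.
\]
When the capacity is positive, the minimizing measure $\mu_K$ is unique. We work with the multiple $\sigma_K=\mu_K/V_p(K)$, whose total mass is $\RCap_p(K)^p$, and set
\[
 I\sigma_K(x)=\int|x-y|^{-p}\,d\sigma_K(y),\qquad
 u_K=\begin{cases}1&\text{on }K,\\ I\sigma_K&\text{on }\R^n\setminus K.\end{cases}
\]
Then $u_{aK+b}(ax+b)=u_K(x)$ for $a>0$, and
\begin{equation}\label{eq:infinity}
 u_K(x)=\RCap_p(K)^p\,|x|^{-p}+O(|x|^{-p-1})\qquad\text{as }|x|\to\infty.
\end{equation}

We use four known facts, valid for $n-2<p<n$ and $\RCap_p(K)>0$. Write $K_r$ for the closed $r$-neighborhood of $K$.
\begin{enumerate}
\item[(P1)] $I\sigma_K\le1$ on $\R^n$. Equality holds on $K$, apart from a set that is null for every measure of finite energy, and hence for Lebesgue measure \cite[Lemma 4.2.13 and Theorems 4.2.14, 4.2.15, 4.5.11]{BHS19}. In particular, $u_K$ is upper semicontinuous and equals $I\sigma_K$ almost everywhere.
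\item[(P2)] For $r>0$, the function $I\sigma_{K_r}$ is continuous and equals $u_{K_r}$ everywhere \cite[Lemma 6]{CLhigher}.
\item[(P3)] $u_{K_r}\to u_K$ pointwise as $r\downarrow0$ \cite[Lemma 7]{CLhigher}.
\item[(P4)] Two finite measures whose Riesz potentials agree almost everywhere are equal \cite[Chapter I]{L72}.
\end{enumerate}

\subsection*{Exponent range, and the idea of the proof}

Put
\[
 \beta=n-1-p\in(0,1).
\]
The Caffarelli--Silvestre extension of $u_K$ solves $\Delta U-(\beta/t)U_t=0$ in the upper half-space. The comparison argument in \cite{CLhigher} needs the drift to point away from the boundary, that is, $\beta\le0$.

We remove the drift by averaging in the variable $t$. The result is a function $N_K$ that is harmonic outside the cylinder over $K$, vanishes at $t=0$, and has normal derivative $u_K$ there. The proof then has two halves.

Over the sets, $N_K$ is a weighted integral of $u_K$ along rays. The weight is decreasing because $\beta>0$, and so the one dimensional Brunn--Minkowski inequality turns \eqref{eq:level} into superadditivity of $N$ on the cylinders. Off the sets, the function
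\[
 N_K(X)+N_L(Y)-N_{K+L}(X+Y)
\]
takes both signs. However, after a small perturbation its Hessian has two positive eigenvalues, which rules out mountain passes. That fact turns superadditivity on the cylinders back into \eqref{eq:level}. Running through both halves strictly reduces any error in \eqref{eq:level}, and so there is no error.

The restriction $\beta<1$, or $p>n-2$, is needed for the averaging weight to be integrable.

\subsection*{Future directions}

Nothing is claimed here for $p<n-2$. The inequality is known to fail for each fixed $p>0$ in sufficiently high dimensions, and in the plane for $p<-0.856\ldots$; see \cite[Section 1]{CLhigher}. The exact range of validity below $n-2$ remains to be found.

\subsection*{Structure of the paper}

Earlier work is reviewed in Section~\ref{sec:literature}. Section~\ref{sec:extension} constructs the extension and treats it over the sets. Section~\ref{sec:pass} contains the mountain pass argument. The two are combined in Section~\ref{sec:proof}, and equality is analyzed in Section~\ref{sec:equality}.

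\section{\bf Background and prior work}\label{sec:literature}

Pommerenke \cite{P59} proved \eqref{eq:BM} for the logarithmic capacity of planar continua, and Borell \cite{B83} proved it for the Newtonian capacity of convex bodies. Equality in Borell's theorem was settled by Caffarelli, Jerison and Lieb \cite{CJL96}. Akman \cite{A26} removed the connectedness and convexity assumptions. Convexity of Newtonian level sets is due to Gabriel \cite{G57} and Lewis \cite{Le77}. From Borell we take the plan of proving \eqref{eq:level} first and reading off the capacity at infinity. The approximation by neighborhoods follows \cite{A26,CLhigher}.

When $p=n-1$, Riesz capacity is Newtonian capacity in $\R^{n+1}$, which underlies the results of Novaga and Ruffini \cite{NR15}. For $n-1<p<n$, Clark and Laugesen \cite[Theorems 2 and 4]{CLhigher} obtained the inequality and its equality cases by carrying Borell's method over to the extension of Caffarelli and Silvestre \cite{CS07}. In our range they proved the weaker bound $\RCap_p(K+L)^2\ge\RCap_p(K)^2+\RCap_p(L)^2$, by optimal transport. Jarohs, Kulczycki and Salani \cite{JKS19} proved starshapedness of level sets for fractional equations in starshaped rings.

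The proof on the line \cite{CLline} couples the two equilibrium measures monotonically, and is unrelated to ours. We do borrow from that paper the way the sets are recovered from their equilibrium measures, at the end of Section~\ref{sec:equality}.

Several ingredients have classical sources. The average in Section~\ref{sec:extension} is a Sonine-type integral, of the kind used to shift the parameter in axially symmetric potential theory \cite{E65,W53}. The signature of the Hessian of a harmonic extension was used by Kulczycki \cite{K17} to prove concavity of the torsion function of the half-Laplacian; see also Li and Shi \cite{LS26}. Deducing connectedness from a bound on the Morse index is the idea behind the Andreotti--Frankel proof of the Lefschetz theorem \cite{AF59}. The complex coefficients in Lemma~\ref{lem:hessian} were suggested by Pommerenke's addition of conformal maps. We have not met the comparison principle of Proposition~\ref{prop:pass} elsewhere.

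\section{\bf A harmonic extension of the potential}\label{sec:extension}

From now on, $n\ge2$ and $n-2<p<n-1$. Unless stated otherwise, $K$ and $L$ are compact sets of positive capacity, and $M=K+L$. Let $\HH=\R^n\times[0,\infty)$. A function on $\HH$ is called superharmonic if it is so in the interior. The letters $c,C$ denote positive constants that may change from line to line.

\subsection*{The kernel}

Put $v(x,s)=(|x|^2+s^2)^{-p/2}$. Let
\[
 \chi(\vartheta)=c\,\vartheta^{-\beta}(1-\vartheta^2)_+^{\beta/2},\qquad\vartheta>0,
\]
with $c$ chosen so that $\int_0^1\chi=1$. Define
\[
 k(x,t)=t\int_0^1v(x,t\vartheta)\,\chi(\vartheta)\,d\vartheta,\qquad
 N_K(x,t)=\int k(x-y,t)\,d\sigma_K(y),
\]
with $k(x,0)=0$.

\begin{lemma}[Harmonicity]\label{lem:harmonic}
The kernel $k$ is harmonic on $(\R^n\setminus\{0\})\times\R$, and tends to $+\infty$ at each point $(0,t)$ with $t>0$.
\end{lemma}

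\begin{proof}
Differentiation gives
\[
 \Delta_xv+v_{ss}=\frac\beta s\,v_s,\qquad
 \bigl((1-\vartheta^2)\chi\bigr)'=-\Bigl(\frac\beta\vartheta+2\vartheta\Bigr)\chi .
\]
For $x\ne0$, with the derivatives of $v$ evaluated at $(x,t\vartheta)$, we therefore have
\begin{align*}
 \Delta k
 &=\int_0^1\bigl(t\Delta_xv+2\vartheta v_s+t\vartheta^2v_{ss}\bigr)\chi\,d\vartheta\\
 &=\int_0^1\Bigl(\Bigl(\frac\beta\vartheta+2\vartheta\Bigr)v_s-t(1-\vartheta^2)v_{ss}\Bigr)\chi\,d\vartheta
 =-\Bigl[(1-\vartheta^2)\chi(\vartheta)\,v_s(x,t\vartheta)\Bigr]_0^1 .
\end{align*}
The last expression is zero, since $v_s(x,t\vartheta)=O(\vartheta)$ and $\beta<1$. The second assertion follows from Fatou's lemma, because $\vartheta^{-p-\beta}=\vartheta^{1-n}$ is not integrable at $0$.
\end{proof}

In particular $k$ is superharmonic in $\{t>0\}$: it is lower semicontinuous there, and harmonic near each point where it is finite.

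\subsection*{The extension as an integral along rays}

Write $\nu=(n-p)/2\in(1/2,1)$, and let
\[
 P_s(x)=c\,s^{2\nu}(|x|^2+s^2)^{-n/2-\nu},\qquad \int_{\R^n} P_s=1,
\]
be the Poisson kernel of \cite{CS07}. It satisfies the classical identity
\begin{equation}\label{eq:poisson}
 P_s*v(\cdot,0)=v(\cdot,s).
\end{equation}
To verify it, express both kernels through the heat kernel $G_\tau$:
\[
 v(\cdot,s)=c\int_0^\infty G_\tau\,\tau^{\nu-1}e^{-s^2/4\tau}\,d\tau,\qquad
 P_s=\frac1{\Gamma(\nu)}\int_0^\infty G_{s^2/4\xi}\,\xi^{\nu-1}e^{-\xi}\,d\xi .
\]
The semigroup law reduces \eqref{eq:poisson} to
\[
 \frac1{\Gamma(\nu)}\int_{s^2/4\tau}^\infty(\tau\xi-s^2/4)^{\nu-1}e^{-\xi}\,d\xi=\tau^{\nu-1}e^{-s^2/4\tau},
\]
which follows by translating $\xi$.

Now define $w$ on $(0,\infty)$ by
\[
 |y|^{1-n}\,w(|y|)=\int_0^1P_\vartheta(y)\,\chi(\vartheta)\,d\vartheta .
\]
The function $w$ is smooth and positive, and $|y|^{1-n}w(|y|)$ has integral $1$ over $\R^n$. The substitution $\vartheta=r\xi$ shows that
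\[
 r^\beta w(r)=c\int_0^\infty\frac{\xi^{2\nu-\beta}}{(1+\xi^2)^{n/2+\nu}}\,(1-r^2\xi^2)_+^{\beta/2}\,d\xi .
\]
The right side decreases in $r$, because $\beta>0$. Hence $w$ decreases to $0$, and
\begin{equation}\label{eq:wprime}
 -w'(r)\ge\frac\beta r\,w(r)\ge c\,r^{-1-\beta},\qquad 0<r\le1 .
\end{equation}

For a bounded Borel function $f$ on $\R^n$ and $(x,t)\in\HH$, set
\begin{align*}
 \EE f(x,t)&=t\int_{\R^n}f(x+ty)\,|y|^{1-n}w(|y|)\,dy,\\
 \RR f(x,t)&=\int_{|y|<t}f(x+y)\,|y|^{1-n}\,dy=\int_{\mathbb S^{n-1}}\int_0^tf(x+r\theta)\,dr\,d\theta .
\end{align*}
Both functions are continuous on $\HH$, since they are $O(t)$ and since translations and dilations act continuously on $L^1$. Writing $w$ as the integral of its derivative gives
\begin{equation}\label{eq:layer}
 \EE f(x,t)=\int_0^\infty\RR f(x,rt)\,|w'(r)|\,dr .
\end{equation}

\begin{lemma}[Properties of the extension]\label{lem:properties}
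One has $N_K=\EE u_K$ on $\HH$. Moreover:
\begin{enumerate}
\item[(a)] $N_K$ is continuous and superharmonic on $\HH$, and is smooth and harmonic on $(\R^n\setminus K)\times\R$;
\item[(b)] $N_K(x,t)/t$ increases to $I\sigma_K(x)$ as $t\downarrow0$, so that $0\le N_K(x,t)\le t\,u_K(x)\le t$;
\item[(c)] $N_K(x,t)/t\to0$ as $|(x,t)|\to\infty$. In particular, for each $\eta>0$ there is a constant $C_\eta$ with $N_K(x,t)\le\eta t+C_\eta$ on $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_K(x,s)=\int v(x-y,s)\,d\sigma_K(y)$. By \eqref{eq:poisson} and (P1), we have $U_K(\cdot,s)=P_s*u_K$ for $s>0$. Also
\begin{equation}\label{eq:average}
 \frac{N_K(x,t)}t=\int_0^1U_K(x,t\vartheta)\,\chi(\vartheta)\,d\vartheta ,
\end{equation}
and so $N_K=\EE u_K$ by the definition of $w$. This gives continuity. The rest of (a) is inherited from $k$, by integrating the mean value inequality and by differentiating under the integral. The function $U_K$ is at most $1$, decreases in $s$, and vanishes at infinity. Thus (b) and (c) follow from \eqref{eq:average} by monotone and dominated convergence.
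\end{proof}

\subsection*{Superadditivity over the sets}

Consider pairs of points $X=(x,s)$ and $Y=(y,t)$ in $\HH$. Two closed subsets of $\HH\times\HH$ will serve as the ends of our mountain paths:
\[
 A=\{(X,Y):x\in K\text{ or }t=0\},\qquad
 B=\{(X,Y):y\in L\text{ or }s=0\}.
\]
Call the pair $(X,Y)$ \emph{anchored} if it lies in $A\cap B$. Thus an anchored pair has at least one of the following four types:
\[
\begin{array}{ll}
 \text{(i) } x\in K,\ y\in L;\qquad\qquad& \text{(ii) } x\in K,\ s=0;\\[2pt]
 \text{(iii) } y\in L,\ t=0;& \text{(iv) } s=t=0.
\end{array}
\]

\begin{lemma}[Ray inequality]\label{lem:rays}
Suppose $f:\R^n\to[0,1]$ is a Borel function with $f(x+y)\ge\min\{u_K(x),u_L(y)\}$ for all $x,y$. For every anchored pair $(X,Y)$ and unit vector $\theta$,
\begin{equation}\label{eq:ray}
 \int_0^{s+t}f(x+y+r\theta)\,dr\ge\int_0^su_K(x+r\theta)\,dr+\int_0^tu_L(y+r\theta)\,dr .
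\end{equation}
Consequently $\EE f(X+Y)\ge N_K(X)+N_L(Y)$ for anchored pairs.
\end{lemma}

\begin{proof}
Type (iv) is trivial. For type (ii) we have $u_K(x)=1$, and so $f(x+y+r\theta)\ge u_L(y+r\theta)$. Type (iii) is symmetric. For type (i), fix a level $\ell\in(0,1)$. The sets
\[
 \{r\in[0,s]:u_K(x+r\theta)\ge\ell\},\qquad\{r\in[0,t]:u_L(y+r\theta)\ge\ell\}
\]
are compact, and they are nonempty because both contain $0$. Their sum is contained in $\{r\in[0,s+t]:f(x+y+r\theta)\ge\ell\}$. Apply the Brunn--Minkowski inequality for length and integrate over $\ell$ to obtain \eqref{eq:ray}.

Integrating over $\theta$ gives $\RR f(X+Y)\ge\RR u_K(X)+\RR u_L(Y)$. A pair stays anchored when both heights are multiplied by $r>0$, and so the last claim follows from \eqref{eq:layer}.
\end{proof}

\section{\bf A mountain pass comparison principle}\label{sec:pass}

The next result converts an additive inequality at anchored pairs into an inequality for the minimum at arbitrary points.

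\begin{proposition}[Comparison]\label{prop:pass}
Let $W\ge0$ be continuous and superharmonic on $\HH$. If
\begin{equation}\label{eq:anchored}
 N_K(X)+N_L(Y)\le W(X+Y)\qquad\text{for all anchored pairs }(X,Y),
\end{equation}
then
\begin{equation}\label{eq:conclusion}
 \min\{N_K(x,\tau),N_L(y,\tau)\}\le W(x+y,\tau)\qquad\text{for all }x,y\in\R^n,\ \tau>0.
\end{equation}
\end{proposition}

Its proof rests on a fact from linear algebra. We write $H[a]=a\cdot Ha$.

\begin{lemma}[Two positive directions]\label{lem:hessian}
Let $H_0,H_1,H_2$ be symmetric $d\times d$ matrices, $d\ge2$, with $\tr H_0>0$, $\tr H_1>0$ and $\tr H_2\ge0$. Then the quadratic form
\[
 q(a,b)=H_0[a]+H_1[b]+H_2[a+b]
\]
on $\R^d\times\R^d$ has at least two positive eigenvalues.
\end{lemma}

\begin{proof}
If not, then $q\le0$ on a hyperplane $\{a\cdot\xi+b\cdot\eta=0\}$, where $(\xi,\eta)\ne(0,0)$. Choose a two dimensional subspace $\Pi\subset\R^d$ containing $\xi$ and $\eta$, and identify it isometrically with $\mathbb C$. Put $z_0=\bar\eta$, $z_1=-\bar\xi$ and $z_2=z_0+z_1$.

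For $\zeta\in\mathbb C$, the vector $(z_0\zeta,z_1\zeta)\in\Pi\times\Pi$ lies in the hyperplane, since $\operatorname{Re}(\bar\xi z_0\zeta+\bar\eta z_1\zeta)=0$. The vectors $z_j$ and $iz_j$ are orthogonal and have equal length. Adding the values of $q$ for $\zeta=1$ and $\zeta=i$ therefore gives
\[
 \sum_{j=0}^2|z_j|^2\tr(H_j|_\Pi)\le0 .
\]
For $e\perp\Pi$, the hyperplane also contains the vectors
\[
 \bigl((\operatorname{Re}z_0)e,(\operatorname{Re}z_1)e\bigr)\qquad\text{and}\qquad\bigl((\operatorname{Im}z_0)e,(\operatorname{Im}z_1)e\bigr).
\]
Adding their $q$-values gives $\sum_j|z_j|^2H_j[e]\le0$. Sum over an orthonormal basis of $\Pi^\perp$ and combine with the first inequality to get $\sum_j|z_j|^2\tr H_j\le0$. This is impossible, since $(z_0,z_1)\ne(0,0)$.
\end{proof}

We now prove Proposition~\ref{prop:pass}. Put
\[
 F(X,Y)=N_K(X)+N_L(Y)-W(X+Y),
\]
and suppose \eqref{eq:conclusion} fails at $x_0,y_0,\tau_0$. The segment
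\[
 \gamma=\bigl\{\bigl((x_0,\tau_0-t),(y_0,t)\bigr):0\le t\le\tau_0\bigr\}
\]
runs from $A$ to $B$. By Lemma~\ref{lem:properties}(b),
\[
 N_K(x_0,\tau_0-t)+N_L(y_0,t)\ge\frac{\tau_0-t}{\tau_0}\,N_K(x_0,\tau_0)+\frac t{\tau_0}\,N_L(y_0,\tau_0),
\]
and so $F>0$ on $\gamma$. On the other hand $F\le0$ on $A\cap B$. We show that these two facts are incompatible.

\subsection*{Perturbation}

Choose $\eta>0$ with $F>\eta(1+s+t)$ on $\gamma$. By Lemma~\ref{lem:properties}(c), choose $T>\tau_0$ so that $N_K(X)+N_L(Y)\le\eta T$ whenever $s+t=T$. We work in the closed convex set
\[
 D=\{(X,Y)\in\HH\times\HH:s+t\le T\}.
\]
Choose $\eps>0$ so that $(n+1)\eps T^2\le\eta/2$, and $F>\eta(1+s+t)+\eps|x+y|^2$ on $\gamma$. The set
\[
 D_0=\{(X,Y)\in D:N_K(X)+N_L(Y)\ge\eta/2+\eps|x+y|^2\}
\]
is compact. Indeed, $x+y$ is bounded on $D_0$ by Lemma~\ref{lem:properties}(b), and $\min\{|x|,|y|\}$ is bounded by Lemma~\ref{lem:properties}(c).

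By mollifying $W(z,\tau+\delta)$ at a scale smaller than $\delta$, we can approximate $W$ locally uniformly on $\HH$ by functions $\widetilde W\ge0$ that are smooth near $\HH$ and satisfy $\Delta\widetilde W\le0$. Define on $D$
\begin{align*}
 \Phi(X,Y)={}&N_K(X)+N_L(Y)-\widetilde W(X+Y)-\eta(1+s+t)\\
 &+\eps\bigl(s^2+t^2+n(s+t)^2-|x+y|^2\bigr).
\end{align*}
Our choices make $\Phi<0$ outside $D_0$ and on the face $\{s+t=T\}$, whatever $\widetilde W$ is. Fix $\widetilde W$ so close to $W$ that $\Phi>0$ on $\gamma$ and $\Phi<0$ on $A\cap B\cap D_0$. Then $\{\Phi\ge0\}$ is compact, and misses both $A\cap B$ and $\{s+t=T\}$.

The polynomial $n\tau^2-|z|^2$ is harmonic in $\R^{n+1}$. Hence
\begin{equation}\label{eq:structure}
 \Phi(X,Y)=f_0(X)+f_1(Y)+f_2(X+Y),
\end{equation}
where $f_2$ is smooth with $\Delta f_2\ge0$, the function $f_0=N_K+\eps s^2$ is smooth with $\Delta f_0=2\eps$ for $x\notin K$, and $f_1=N_L+\eps t^2$ is smooth with $\Delta f_1=2\eps$ for $y\notin L$. Smoothness holds up to and including height zero.

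\subsection*{The pass level}

Let $m$ be the supremum, over all paths in $D$ from $A$ to $B$, of the minimum of $\Phi$ along the path. Then $0<m<\infty$. Put
\[
 O=\{\Phi>m\},\qquad E=\{\Phi\ge m\}.
\]
Let $O_A$ be the set of points that can be joined to $A$ by a path in $O$, and define $O_B$ likewise. These two sets are disjoint, by the definition of $m$. We claim the following, for each $P\in E$.
\begin{enumerate}
\item[(1)] If $P\notin A\cup B$, then $P\in\overline O$, and any two points of $O$ sufficiently near $P$ can be joined by a path in $O$.
\item[(2)] If $P\in A$, then all points of $O$ sufficiently near $P$ belong to $O_A$. The same holds with $B$ in place of $A$.
\end{enumerate}
Both claims are clear when $\Phi(P)>m$, since $D$ is convex. Assume $\Phi(P)=m$.

\emph{Proof of} (1). Here $P$ is an interior point of $D$, and $\Phi$ is smooth near $P$. If $\nabla\Phi(P)\ne0$, the claim follows from the implicit function theorem. Suppose $\nabla\Phi(P)=0$. By \eqref{eq:structure} and Lemma~\ref{lem:hessian}, there are affine coordinates $(\zeta,\omega)\in\R^2\times\R^{2n}$ centered at $P$ such that $\Phi$ is strictly convex in $\zeta$ on a neighborhood $\{|\zeta|\le r,\ |\omega|\le\rho\}$ of $P$ in $D$. Then $\Phi(\zeta,0)>m$ for $0<|\zeta|\le r$, so that $P\in\overline O$. After decreasing $\rho$, the rim $\{|\zeta|=r,\ |\omega|\le\rho\}$ lies in $O$. The rim is path connected, because $\zeta$ is two dimensional. Through any point of $O$ in the neighborhood, draw a line on which $\omega$ is constant. By convexity, $\Phi$ is nondecreasing in one of the two directions along the line, and that direction leads to the rim within $O$.

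\emph{Proof of} (2). By symmetry, suppose $P\in A$. Then $P\notin B$, so that $y\notin L$ and $s>0$ at $P$. We choose a unit vector $V\in\R^{n+1}\times\R^{n+1}$ in one of two ways.
\begin{itemize}
\item If $x\in K$ at $P$, then $\Delta_Y\Phi(P)>0$. Choose $V=(0,e)$ with $\partial_V^2\Phi(P)>0$.
\item If $x\notin K$ at $P$, then $t=0$ at $P$ and $\Delta_X\Phi(P)>0$. Choose $V=(e,0)$ with $\partial_V^2\Phi(P)>0$.
\end{itemize}
In both cases $\partial_V^2\Phi$ is continuous near $P$, by \eqref{eq:structure}. Fix $r,\kappa>0$ so that $\partial_V^2\Phi\ge2\kappa$, $s>0$ and $s+t<T$ at all points of $D$ within distance $2r$ of $P$.

Let $Q\in O\setminus A$ with $|Q-P|<r$. Replacing $V$ by $-V$ if necessary, assume $\partial_V\Phi(Q)\ge0$. Then $\Phi(Q+\rho V)>m+\kappa\rho^2$ for $0\le\rho\le r$, as long as the point stays in $D$. It can leave $D$ only through the face $\{t=0\}\subset A$, and in that event $Q\in O_A$. Otherwise we reach $Q'=Q+rV$, where $\Phi>m+\kappa r^2$.

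The coordinate that places $P$ in $A$, namely $x$ in the first case and $t$ in the second, has the same value at $Q'$ as at $Q$. Move that coordinate to its value at $P$. This takes $Q'$ to a point of $A$, along a segment in $D$ of length at most $|Q-P|$. By uniform continuity of $\Phi$ on bounded sets, the segment lies in $O$ when $|Q-P|$ is small enough. Thus $Q\in O_A$, which proves (2).

\subsection*{Conclusion}

Consider the compact sets
\[
 E_1=\overline{O_A}\cup(E\cap A),\qquad E_2=\overline{O\setminus O_A}\cup(E\cap B).
\]
They cover $E$, by (1). They are also disjoint. Indeed, a point of $E\cap A$ lies outside $B$, and outside $\overline{O\setminus O_A}$ by (2). A point of $E\cap B$ lies outside $A$, and outside $\overline{O_A}$ by (2). No other point lies in both closures, by (1).

In particular $E_1\cap B=\emptyset=E_2\cap A$. Choose disjoint open sets $\Omega_1\supset E_1$ and $\Omega_2\supset E_2$ with $\Omega_1\cap B=\emptyset=\Omega_2\cap A$. By compactness, $\{\Phi\ge m'\}\subset\Omega_1\cup\Omega_2$ for some $m'\in(0,m)$. By the definition of $m$, the set $\{\Phi\ge m'\}$ contains a path from $A$ to $B$. That path begins in $\Omega_1$ and ends in $\Omega_2$, which is impossible. Proposition~\ref{prop:pass} is proved. \qed

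\section{\bf Proof of the inequalities, Theorems~\ref{thm:BM} and~\ref{thm:level}}\label{sec:proof}

\subsection*{Regularization}

We prove Theorem~\ref{thm:level} first. Since $K_r+L_r=M_{2r}$, fact (P3) allows us to replace $K,L$ by $K_r,L_r$. By (P2), the functions $u_K,u_L,u_M$ are then continuous, and they equal the corresponding Riesz potentials everywhere.

We will need the classical monotonicity of the potential under inclusion:
\begin{equation}\label{eq:monotone}
 u_L(y)\le u_M(x+y)\qquad\text{for }x\in K,\ y\in\R^n,
\end{equation}
and likewise with $K$ and $L$ interchanged. Here is a short proof. If $g=u_L-u_M(x+\cdot)$ has a positive maximum at $y$, then $y\notin L$. Since $g$ vanishes at infinity, the form of $P_s$ shows that $(P_s*g)(y)\le g(y)-cs^{2\nu}$ for small $s$. But \eqref{eq:poisson} gives $P_s*u_M\le u_M$ and $(P_s*u_L)(y)=u_L(y)+O(s^2)$, so that $(P_s*g)(y)\ge g(y)-Cs^2$. These bounds conflict, because $\nu<1$.

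\subsection*{The error improves itself}

Let
\[
 \delta=\sup_{x,y}\bigl(\min\{u_K(x),u_L(y)\}-u_M(x+y)\bigr),
\]
and suppose $\delta>0$. The potentials are continuous and vanish at infinity, and so the supremum is attained at some $x_0,y_0$. Clearly $\delta<1$.

The function $f=\min\{1,u_M+\delta\}$ satisfies the hypothesis of Lemma~\ref{lem:rays}. By continuity there is $\rho>0$ such that $u_M\ge1-\delta/2$ on $M_\rho$, and hence $f\le u_M+\delta/2$ there. By Lemma~\ref{lem:properties}(c), choose $T$ so that
\begin{equation}\label{eq:high}
 N_K(X)+N_L(Y)\le\delta(s+t)\qquad\text{whenever }s+t\ge T .
\end{equation}
Put
\[
 \eps=\frac\delta2\int_{|y|<\rho/T}|y|^{1-n}w(|y|)\,dy\in(0,\delta),\qquad
 W(z,\tau)=(1-\eps)N_M(z,\tau)+\delta\tau .
\]
The function $W$ is nonnegative, continuous and superharmonic. Since $N_M\le\tau$,
\begin{equation}\label{eq:Wlower}
 W\ge N_M+(\delta-\eps)\tau\ge N_M .
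\end{equation}

Let us check \eqref{eq:anchored}, writing $X+Y=(z,\tau)$. Pairs of type (iv) are trivial. For types (ii) and (iii), apply $\EE$ to \eqref{eq:monotone} and use \eqref{eq:Wlower}. For type (i) with $\tau\ge T$, use \eqref{eq:high}. For type (i) with $\tau<T$, we have $z\in M$, and so the ball of radius $\tau\rho/T$ about $z$ lies in $M_\rho$. Lemma~\ref{lem:rays}, the definition of $\EE$ and \eqref{eq:Wlower} then give
\[
 N_K(X)+N_L(Y)\le\EE f(z,\tau)\le N_M(z,\tau)+\delta\tau-\eps\tau\le W(z,\tau).
\]

Thus Proposition~\ref{prop:pass} applies. Divide \eqref{eq:conclusion} by $\tau$ and let $\tau\downarrow0$, using Lemma~\ref{lem:properties}(b). At $x_0,y_0$ we obtain
\[
 u_M(x_0+y_0)+\delta=\min\{u_K(x_0),u_L(y_0)\}\le(1-\eps)\,u_M(x_0+y_0)+\delta ,
\]
which is false because $u_M>0$. Hence $\delta\le0$, and Theorem~\ref{thm:level} is proved. \qed

\subsection*{Proof of Theorem~\ref{thm:BM}}

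If one of the capacities vanishes, then \eqref{eq:BM} is a consequence of translation invariance and monotonicity of capacity. Otherwise, apply \eqref{eq:level} at $x=\RCap_p(K)z$ and $y=\RCap_p(L)z$. Multiply by $|z|^p$ and let $|z|\to\infty$. By \eqref{eq:infinity},
\[
 \left(\frac{\RCap_p(K+L)}{\RCap_p(K)+\RCap_p(L)}\right)^{\!p}\ge1 ,
\]
as required. \qed

\subsection*{Proof of Corollary~\ref{cor:convex}}

For $0<\lambda<1$, convexity gives $K=(1-\lambda)K+\lambda K$. Theorem~\ref{thm:level} and scaling yield
\[
 u_K\bigl((1-\lambda)x+\lambda y\bigr)\ge\min\{u_K(x),u_K(y)\},
\]
which is the assertion. \qed

\section{\bf Proof of the equality characterization, Theorem~\ref{thm:equality}}\label{sec:equality}

The main task is to show that equality of capacities forces equality in the ray inequality at some anchored pair. That identifies the equilibrium measures, after which the following lemma identifies the sets. It is the analogue of \cite[Lemma 3]{CLline}. The sets are not regularized in this section; note that Sections~\ref{sec:extension} and~\ref{sec:pass} required no regularity.

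\begin{lemma}[Equilibrium support]\label{lem:support}
If $\RCap_p(M)>0$, then every measure of finite energy on $M$ is supported in $\supp\sigma_M$.
\end{lemma}

\begin{proof}
Outside $\supp\sigma_M$ we have $\Delta I\sigma_M>0$, because $p>n-2$. Since $I\sigma_M\le1$, it follows that $I\sigma_M<1$ there. Thus $M\setminus\supp\sigma_M$ lies in the exceptional set of (P1).
\end{proof}

We also need a function that can be subtracted from $N_M$ without destroying superharmonicity.

\begin{lemma}[A barrier]\label{lem:barrier}
There is a continuous function $H\ge0$ on $\HH$ such that:
\begin{enumerate}
\item[(a)] $H\le CN_M$, and $N_M-\eps H$ is superharmonic for all small $\eps>0$;
\item[(b)] $H(z,\tau)\le C\log(2+\tau)$;
\item[(c)] $\lim_{\tau\downarrow0}H(z,\tau)/\tau\ge c\,|z|^{-p-\beta}$ for $|z|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
 h(x,t)=\int_{1-t}^{1+t}(|x|^2+s^2)^{-(n-1)/2}\,ds,\qquad H(z,\tau)=\int h(z-y,\tau)\,d\sigma_M(y).
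\]
The integrand in $h$ is the Newtonian kernel of $\R^{n+1}$, and so $h$ is harmonic for $x\ne0$. Since $n-1=p+\beta$, that integrand is at most $|s|^{-\beta}v(x,s)$. Therefore
\[
 \int(|z-y|^2+s^2)^{-(n-1)/2}\,d\sigma_M(y)\le\min\{|s|^{-\beta},C|s|^{1-n}\}.
\]
This bound gives (b) and the continuity of $H$. The limit in (c) equals twice the left side at $s=1$, which proves (c).

For (a), we show that $h\le Ck$. If $t\le1/2$, then
\[
 h(x,t)\le2t\cdot2^\beta v(x,1/2)\le4t\,v(x,t)\le4k(x,t).
\]
If $t\ge1/2$, then $\chi(s/t)\ge cs^{-\beta}$ for $0<s<t/2$. The integrand in $h$ is a decreasing function of $|s|$, and so
\[
 h(x,t)\le4\int_0^{t/2}s^{-\beta}v(x,s)\,ds\le C\int_0^tv(x,s)\chi(s/t)\,ds=Ck(x,t).
\]
Thus for small $\eps$ we have $k-\eps h\ge k/2$. By Lemma~\ref{lem:harmonic}, the function $k-\eps h$, given the value $+\infty$ on the axis $x=0$, is superharmonic in $\{t>0\}$. Integrating against $\sigma_M$, which has no atoms, proves (a).
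\end{proof}

\subsection*{\texorpdfstring{Proof of Theorem~\ref{thm:equality} ``$\Longleftarrow$''}{Sufficiency}}

Adding a single point is a translation. If $K$ is convex and $L=aK+b$, then $K+L=(1+a)K+b$. In both cases equality holds.

\subsection*{\texorpdfstring{Proof of Theorem~\ref{thm:equality} ``$\Longrightarrow$'' when one capacity is zero}{Necessity when one capacity is zero}}

Say $\RCap_p(L)=0$, and translate so that $0\in L$. Then $K\subset M$ and the two sets have equal capacity, so that $\sigma_K=\sigma_M$. Let $S$ be the support of this measure. For $y\in L$, Lemma~\ref{lem:support} applied to a translate of $\sigma_K$ gives $S+y\subset S$. As $S$ is bounded, $y=0$.

\subsection*{\texorpdfstring{Proof of Theorem~\ref{thm:equality} ``$\Longrightarrow$'' when both capacities are positive}{Necessity when both capacities are positive}}

Call a triple $(x,y,\lambda)$ with $0\le\lambda\le1$ anchored if the pair $\bigl((x,1-\lambda),(y,\lambda)\bigr)$ is anchored. Define its deficit at radius $R\ge0$ by
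\[
 d(R)=\RR u_M(x+y,R)-\RR u_K\bigl(x,(1-\lambda)R\bigr)-\RR u_L(y,\lambda R).
\]
The deficit is continuous in $(x,y,\lambda,R)$. It is nonnegative, because Theorem~\ref{thm:level} allows us to take $f=u_M$ in Lemma~\ref{lem:rays}.

\smallskip
\emph{Step 1: some anchored triple has $d\equiv0$.} Suppose not.

As $|z|\to\infty$, the ratio $v(z-a,s)/v(z,s)$ tends to $1$, uniformly in $s$ and for bounded $a$. The same is then true of $k$. The masses of $\sigma_K$ and $\sigma_L$ are strictly less than that of $\sigma_M$. Hence there are $\rho,\eps_0>0$ such that $M\subset\{|z|\le\rho\}$ and
\begin{equation}\label{eq:far}
 \max\{N_K(z-y,\tau),N_L(z-x,\tau)\}\le(1-\eps_0)N_M(z,\tau)
\end{equation}
for all $|z|>\rho$, $\tau\ge0$, $x\in K$ and $y\in L$.

The anchored triples with $|x+y|\le\rho$ form a compact set, since each has $x\in K$ or $y\in L$. The open subsets on which $\int_0^Rd>0$ increase with $R$ and cover it. Thus $\int_0^{R_0}d\ge c$ on the whole set, for some $R_0\ge1$. For these triples and $\tau\ge R_0$, formulas \eqref{eq:layer} and \eqref{eq:wprime} give
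\begin{equation}\label{eq:gain}
\begin{split}
 &N_M(x+y,\tau)-N_K\bigl(x,(1-\lambda)\tau\bigr)-N_L(y,\lambda\tau)\\
 &\qquad=\int_0^\infty d(r\tau)\,|w'(r)|\,dr
 \ge c\,\tau^\beta\int_0^{R_0}d(R)\,R^{-1-\beta}\,dR\ge c_1\tau^\beta
\end{split}
\end{equation}
with a fixed $c_1>0$.

By Lemma~\ref{lem:barrier}, choose $\eps>0$ so that $N_M-\eps H$ is superharmonic, $\eps H\le\eps_0N_M$, and $\eps H\le c_1\tau^\beta$ for $\tau\ge R_0$. For $Z=(z,\tau)$ put
\[
 W(Z)=N_M(Z)-\eps H(Z)+\Lambda\tau\min\{1,|Z|^{-n-1}\}.
\]
The last term is superharmonic, being the minimum of two harmonic functions. Choose $\Lambda$ so large that this term is at least $\tau$ when $|z|\le\rho$ and $\tau\le R_0$.

The function $W$ is nonnegative, continuous and superharmonic, and it satisfies \eqref{eq:anchored}. Indeed, let $(X,Y)$ be anchored, with $X+Y=(z,\tau)$ and $\tau>0$. If $|z|>\rho$, then the pair has type (ii) or (iii), and \eqref{eq:far} applies. If $|z|\le\rho$ and $\tau\ge R_0$, then \eqref{eq:gain} applies. In the remaining region $W\ge N_M$, since $\eps H\le N_M\le\tau$, and Lemma~\ref{lem:rays} applies.

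Divide \eqref{eq:conclusion} by $\tau$ and let $\tau\downarrow0$. For $x\notin K$, $y\notin L$ and $z=x+y$ with $|z|\ge1$, we find
\[
 \min\{u_K(x),u_L(y)\}\le u_M(z)-c\,|z|^{-p-\beta}+\Lambda|z|^{-n-1}.
\]
Since equality holds in \eqref{eq:BM}, we may take
\[
 x=\frac{\RCap_p(K)}{\RCap_p(M)}\,z,\qquad y=\frac{\RCap_p(L)}{\RCap_p(M)}\,z
\]
with $|z|$ large. By \eqref{eq:infinity}, the three potentials then agree up to $O(|z|^{-p-1})$. Thus $|z|^{-p-\beta}=O(|z|^{-p-1})$, which is false because $\beta<1$.

\smallskip
\emph{Step 2: the equilibrium measures are homothetic.} Fix an anchored triple with $d\equiv0$, and let $z=x+y$. For almost every $\theta$, equality holds in \eqref{eq:ray} with $f=u_M$ and $(s,t)=((1-\lambda)R,\lambda R)$. This is true first for rational $R$, and then for all $R$ by continuity.

If $\lambda=1$, then differentiating in $R$ gives $u_M(z+\cdot)=u_L(y+\cdot)$ almost everywhere. By \eqref{eq:infinity} this forces $\RCap_p(M)=\RCap_p(L)$, which is false. Likewise $\lambda\ne0$.

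Hence the difference of the two sides of \eqref{eq:ray}, as a function of $(s,t)$ in the quadrant, has an interior minimum at each point $((1-\lambda)R,\lambda R)$ with $R>0$. For almost every $R$, both partial derivatives exist there and are given by the integrands. They must vanish, so that
\[
 u_M(z+R\theta)=u_K\bigl(x+(1-\lambda)R\theta\bigr)=u_L(y+\lambda R\theta).
\]
In other words, the three sets
\[
 K'=\frac{K-x}{1-\lambda},\qquad L'=\frac{L-y}\lambda,\qquad M'=M-z=(1-\lambda)K'+\lambda L'
\]
have the same potential almost everywhere. By (P4), $\sigma_{K'}=\sigma_{L'}=\sigma_{M'}$.

\smallskip
\emph{Step 3: the sets are convex and homothetic.} Let $S\subset K'\cap L'$ be the support of the common measure. Given $b\in L'$, push the measure forward under the contraction $a\mapsto(1-\lambda)a+\lambda b$. The image has finite energy and lies on $M'$, and so Lemma~\ref{lem:support} gives
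\[
 (1-\lambda)S+\lambda b\subset S .
\]
Iterating the contraction shows that $b\in S$. Thus $L'=S$, and by symmetry $K'=S$. Finally, $(1-\lambda)S+\lambda S\subset S$ and $S$ is closed, so that $S$ is convex. Since $K$ and $L$ are translated dilates of $S$, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{A26}
M. Akman,
\emph{Brunn--Minkowski inequality for $p$-capacity of compact sets},
arXiv:2610.28421 (2026).

\bibitem{AF59}
A. Andreotti and T. Frankel,
\emph{The Lefschetz theorem on hyperplane sections},
Ann. of Math. (2) 69 (1959), 713--717.

\bibitem{B83}
C. Borell,
\emph{Capacitary inequalities of the Brunn--Minkowski type},
Math. Ann. 263 (1983), 179--184.

\bibitem{BHS19}
S. V. Borodachov, D. P. Hardin and E. B. Saff,
Discrete Energy on Rectifiable Sets,
Springer, New York, 2019.

\bibitem{CJL96}
L. A. Caffarelli, D. Jerison and E. H. Lieb,
\emph{On the case of equality in the Brunn--Minkowski inequality for capacity},
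Adv. Math. 117 (1996), 193--207.

\bibitem{CS07}
L. Caffarelli and L. Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CLline}
C. Clark and R. S. Laugesen,
\emph{Brunn--Minkowski inequality for Riesz capacity in one dimension},
arXiv:2611.17640 (2026).

\bibitem{CLhigher}
C. Clark and R. S. Laugesen,
\emph{Brunn--Minkowski inequalities for Riesz capacity in all dimensions},
arXiv:2611.19258 (2026).

\bibitem{E65}
A. Erd\'elyi,
\emph{Axially symmetric potentials and fractional integration},
J. Soc. Indust. Appl. Math. 13 (1965), 216--228.

\bibitem{G57}
R. M. Gabriel,
\emph{A result concerning convex level surfaces of $3$-dimensional harmonic functions},
J. London Math. Soc. 32 (1957), 286--294.

\bibitem{JKS19}
S. Jarohs, T. Kulczycki and P. Salani,
\emph{Starshape of the superlevel sets of solutions to equations involving the fractional Laplacian in starshaped rings},
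Math. Nachr. 292 (2019), 1008--1021.

\bibitem{K17}
T. Kulczycki,
\emph{On concavity of solutions of the Dirichlet problem for the equation $(-\Delta)^{1/2}\varphi=1$ in convex planar regions},
J. Eur. Math. Soc. 19 (2017), 1361--1420.

\bibitem{L72}
N. S. Landkof,
Foundations of Modern Potential Theory,
Springer, New York--Heidelberg, 1972.

\bibitem{Le77}
J. L. Lewis,
\emph{Capacitary functions in convex rings},
Arch. Rational Mech. Anal. 66 (1977), 201--224.

\bibitem{LS26}
J. Li and S. Shi,
\emph{Strict concavity of the torsion function for the restricted half-Laplacian in bounded convex domains},
arXiv:2608.19586 (2026).

\bibitem{NR15}
M. Novaga and B. Ruffini,
\emph{Brunn--Minkowski inequality for the $1$-Riesz capacity and level set convexity for the $1/2$-Laplacian},
J. Convex Anal. 22 (2015), 1125--1134.

\bibitem{P59}
C. Pommerenke,
\emph{\"Uber die Kapazit\"at der Summe von Kontinuen},
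Math. Ann. 139 (1959), 127--132.

\bibitem{W53}
A. Weinstein,
\emph{Generalized axially symmetric potential theory},
Bull. Amer. Math. Soc. 59 (1953), 20--38.

\end{thebibliography}
\end{document}
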